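\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}

\def\PG{\mathrm{PG}}
\def\C{\mathrm{C}}
\def\R{\mathrm{R}}
\def\Fp{\mathbb{F}_p}
\def\Z{\mathbb{Z}}
\def\rk{\mathrm{rank}_p}
\def\cS{\mathcal{S}}

\title{A power saving in the upper bound on the $p$-rank of a translation plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $\Pi$ be a translation plane of order $q=p^h$, $p$ prime. We prove that the $p$-rank of $\Pi$ is at most $4q^2(0.918)^h$. For an arbitrary kernel, the previous upper bound, due to Key and Mackenzie, is asymptotic to $q^2/2$. Since $\PG(2,q)$ has $p$-rank larger than $q^22^{-h}$, the largest $p$-rank of a translation plane of order $q$ is $q^2\exp(-\Theta(h))$ as $h\to\infty$, uniformly in $p$. More generally, almost all $p$-adic elementary divisors of $\Pi$ are $p^{h/2+O(\sqrt h)}$. We also give an explicit bound which is asymptotic to $31p^4/96$ for planes of order $p^2$, and which equals $1138$ for the planes arising from line spreads of $\PG(3,8)$. This identifies the value that McKay and Royle found for more than $96\%$ of those planes, and whose significance they left open.
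\end{abstract}

\section{Definitions}
Throughout, $p$ is a prime, $h\geq 1$ and $q=p^h$. Let $V$ be a $2h$-dimensional vector space over $\Fp$. A {\em spread} of $V$ is a set $\cS$ of $q+1$ subspaces of dimension $h$, called {\em components}, such that each non-zero vector lies in exactly one of them. The vectors of $V$ and the cosets of the components are the points and lines of an affine plane $\pi$ of order $q$. Its projective completion $\Pi$ is a {\em translation plane}. We say that the {\em kernel} of $\Pi$ contains $\mathbb{F}_r$ if $V$ is a vector space over $\mathbb{F}_r$ in such a way that all components are $\mathbb{F}_r$-subspaces. For instance, a line spread of $\PG(3,r)$ gives a plane of order $r^2$ whose kernel contains $\mathbb{F}_r$.

For a finite set $X$, we write $\Fp^X$ for the space of functions from $X$ to $\Fp$, with scalar product $(f,g)=\sum_{x\in X}f(x)g(x)$. The codes $\C(\Pi)$ and $\C(\pi)$ are spanned over $\Fp$ by the characteristic functions of the lines of $\Pi$ and $\pi$. The {\em $p$-rank} of $\Pi$ is $\rk(\Pi)=\dim\C(\Pi)$.

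Let $N$ be the line-by-point incidence matrix of $\Pi$, a non-singular matrix of size $v=q^2+q+1$. Over the ring $\Z_{(p)}$ of rational numbers with denominator prime to $p$, it is equivalent to a diagonal matrix with entries $p^{\nu_1},\ldots,p^{\nu_v}$. We call $\nu_1,\ldots,\nu_v$ the {\em exponents} of $\Pi$. Thus $\rk(\Pi)$ is the number of exponents equal to zero.

For a tuple $b$ of integers, $|b|$ is the sum of its entries. We put
$$\rho_m(d)=\#\{b\in\{0,\ldots,p-1\}^m : |b|\leq d\},\qquad \mu_m(d)=\rho_m(d)-\rho_m(d-1).$$

\section{Previous results}
The codes of projective planes, and of translation planes in particular, are treated in \cite[Chapter 6]{AK}. In the Desarguesian case the $p$-rank is classical, and all exponents are known (see \cite{CSX}).

\begin{result}\label{des}\cite{MM} The $p$-rank of $\PG(2,q)$ is $\binom{p+1}{2}^h+1$.
\end{result}

For other planes, one asks in which range the $p$-rank can lie. The Hamada--Sachar conjecture states that Result \ref{des} gives the lower end, and Bruen and Ott \cite{BO} proved a lower bound of order $q^{3/2}$. At the upper end, Key and Mackenzie obtained the following bound, stated here in our notation.

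\begin{result}\label{km}\cite{KM} Every translation plane $\Pi$ of order $q$ satisfies
$$\rk(\Pi)\leq 1+q+\rho_{2h}(h(p-1)-1).$$
\end{result}

Their method gives more when the kernel is large. The bound of Result \ref{km} itself is asymptotic to $q^2/2$, and we know of no better one that holds for every kernel. The ranks found by computer are considerably smaller, and one case stands out.

\begin{result}\label{mr}\cite[Section 4]{MR} Of the planes arising from the $2834$ line spreads of $\PG(3,8)$, more than $96\%$ have $2$-rank $1138$.
\end{result}

McKay and Royle remark that it is unclear whether this observation has any significance.

In this article, we show that $q^2/2$ is not the right order of magnitude for the upper end of the range. For fixed $p$, the $p$-rank of every translation plane is smaller by a power of $q$ (Corollary \ref{power}). This follows from a concentration theorem for the exponents (Theorem \ref{conc}). We then prove an explicit bound which contains Result \ref{km} as its first case (Theorem \ref{main}), and a refinement of it which takes the value $1138$ in the situation of Result \ref{mr} (Corollary \ref{c1138}).

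\begin{remark} Our results concern only the upper end of the range, and make no progress on the Hamada--Sachar conjecture. We also fall short of an exact formula for the largest $p$-rank. Our explicit bounds are attained in some small cases (see Remark \ref{sharp}), but we do not prove that they are attained for infinitely many non-prime orders.
\end{remark}

\section{Reed--Muller codes and spreads}
Let $U$ be an $m$-dimensional vector space over $\Fp$. The {\em Reed--Muller code} $\R_U(d)$ consists of the functions on $U$ given by polynomials of total degree at most $d$.

\begin{result}\label{dual}\cite{DGM} For $0\leq d<m(p-1)$, the code $\R_U(d)$ has dimension $\rho_m(d)$, and $\R_U(d)^\bot=\R_U(m(p-1)-d-1)$.
\end{result}

Applying Hoeffding's inequality to $m$ independent variables, each uniform on $\{0,\ldots,p-1\}$, gives the following estimate.

\begin{result}\label{hoef}\cite{Ho} If $t\geq 0$ and $d\leq (m/2-t)(p-1)$, then $\rho_m(d)\leq p^m\exp(-2t^2/m)$.
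\end{result}

For a component $W$, we identify a function on $V/W$ with the corresponding function on $V$ that is constant on the cosets of $W$. Then
$$\C(\pi)=\sum_{W\in\cS}\Fp^{V/W},\qquad \R_{V/W}(d)\subseteq\R_V(d).$$
The next two lemmas are standard (see \cite[Chapter 6]{AK}), and we include their short proofs.

\begin{lemma}\label{aff} We have $\rk(\Pi)\leq\dim\C(\pi)+1$.
\end{lemma}
\begin{proof}
Restriction to the affine points maps $\C(\Pi)$ onto $\C(\pi)$. Two lines of $\Pi$, equal or not, share $1 \pmod p$ points. So for $c\in\C(\Pi)$, the scalar product $(c,\ell)$ is the same for all lines $\ell$. Suppose that $c$ vanishes at all affine points. If $P$ is a point at infinity and $\ell$ is an affine line through $P$, then $(c,\ell)=c(P)$. Hence $c$ is constant on the line at infinity, and the kernel of the restriction has dimension at most one.
\end{proof}

\begin{lemma}\label{forms} Every linear form on $V$ vanishes on some component.
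\end{lemma}
\begin{proof}
Two distinct components span $V$, so their annihilators in the dual space meet only in zero. The $q+1$ annihilators therefore contain $(q+1)(q-1)=q^2-1$ non-zero forms in total.
\end{proof}

\section{Results}
All our bounds come from one observation. A typical monomial on $V$ has degree close to $h(p-1)$, while a typical monomial on $V/W$ has degree close to $h(p-1)/2$. We cut at a degree between these two values. Few functions on $V$ lie below the cut, and each component contributes few functions above it. Bounding a rank by such a cut is an idea familiar from the work of Croot, Lev and Pach \cite{CLP}.

We begin with a $p$-adic version. It uses the filtration of Jennings \cite{Je}, lifted to the integers by giving $p$ the weight $p-1$, as is usual in proofs of theorems of Ax--Katz type (compare \cite{Wi}).

\begin{lemma}\label{padic} Let $k\geq 0$ and $e\geq 0$ be integers. The number of exponents of $\Pi$ that are at most $k$ does not exceed
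$$(q+1)\rho_h(e)+\rho_{2h}\big((h+k)(p-1)-e-1\big)+q+1.$$
\end{lemma}
\begin{proof}
The number in question is the minimal number of generators of the group spanned by the rows of $N$ modulo $p^{k+1}$. A subgroup of a finite abelian group needs no more generators than the group itself. The coordinates at infinity account for at most $q+1$ generators, so it remains to deal with the span of the lines of $\pi$.

Write $V$ multiplicatively, and identify a subset of $V$ with the sum of its elements in the group ring $\Z[V]$. Let $g_1,\ldots,g_{2h}$ be a basis of $V$ and put $u_i=g_i-1$. The monomials $u^b$, $b\in\{0,\ldots,p-1\}^{2h}$, form a $\Z$-basis of $\Z[V]$. Let $F_j$ be the $\Z$-span of the elements $p^su^b$ with $s\geq 0$ and $s(p-1)+|b|\geq j$.

Clearly $pF_j\subseteq F_{j+p-1}$. From $g_i^p=1$ we get
$$u_i^p=-\sum_{t=1}^{p-1}\binom{p}{t}u_i^t,$$
where all coefficients are divisible by $p$. This shows that $u_iF_j\subseteq F_{j+1}$. Consequently $F_iF_j\subseteq F_{i+j}$ for all $i,j\geq 0$.

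For each $g\in V$, the element $g-1$ is a combination of monomials $u^b$ with $b\neq 0$, so it lies in $F_1$. Hence
$$1+g+\cdots+g^{p-1}=\sum_{t=1}^{p}\binom{p}{t}(g-1)^{t-1}\in F_{p-1}.$$
Multiplying these elements over a basis of a component $W$, we find that $W\in F_{h(p-1)}$.

Let $w_1,\ldots,w_h$ be a basis of a complement of $W$. The cosets of $W$ have the same $\Z$-span as the elements
$$W\cdot(w_1-1)^{a_1}\cdots(w_h-1)^{a_h}\in F_{h(p-1)+|a|},\qquad a\in\{0,\ldots,p-1\}^h.$$
As $W$ runs through $\cS$, we obtain $(q+1)\rho_h(e)$ such elements with $|a|\leq e$. All the others lie in $F_{h(p-1)+e+1}$. Modulo $p^{k+1}$, this group is contained in the span of the monomials $u^b$ with
$$|b|\geq (h-k)(p-1)+e+1.$$
Replacing each $b_i$ by $p-1-b_i$ shows that there are $\rho_{2h}((h+k)(p-1)-e-1)$ of these monomials.
\end{proof}

\begin{theorem}\label{conc} Put $\gamma=6-4\sqrt2$ and let $0\leq\delta\leq h/2$. A translation plane of order $q=p^h$ has at most $4q^2\exp(-\gamma\delta^2/h)$ exponents $\nu_i\leq h/2-\delta$, and at most $4q^2\exp(-\gamma\delta^2/h)$ exponents $\nu_i\geq h/2+\delta$.
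\end{theorem}
\begin{proof}
The exponents are integers, so after increasing $\delta$ we may assume that $k=h/2-\delta$ is an integer. Put $\varepsilon=\exp(-\gamma\delta^2/h)$, and let
$$y=k+(2-\sqrt2)\delta=h/2-(\sqrt2-1)\delta,\qquad e=\lfloor y(p-1)\rfloor.$$
Then $e\leq y(p-1)$ and
$$(h+k)(p-1)-e-1\leq\big(h-(2-\sqrt2)\delta\big)(p-1).$$
Since $2(\sqrt2-1)^2=(2-\sqrt2)^2=\gamma$, Result \ref{hoef} gives
$$\rho_h(e)\leq q\varepsilon,\qquad \rho_{2h}\big((h+k)(p-1)-e-1\big)\leq q^2\varepsilon.$$
By Lemma \ref{padic}, at most $(2q^2+q)\varepsilon+q+1$ exponents are at most $k$.

Let $J$ be the all-one matrix. From $NN^T=qI+J$ and $NJ=(q+1)J$ we obtain
$$qN^{-1}=N^T-\frac{1}{q+1}J.$$
This matrix has entries in $\Z_{(p)}$, and its elementary divisors are the $p^{h-\nu_i}$. Its rows lie in the span of the rows of $N^T$ and the all-one vector, and $N^T$ has the same elementary divisors as $N$. Counting generators modulo $p^{k+1}$, we see that at most $(2q^2+q)\varepsilon+q+2$ exponents satisfy $h-\nu_i\leq k$.

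Finally, $q\varepsilon\geq(2\exp(-\gamma/4))^h>1.8$, so $q+2\leq 2q<1.2\,q^2\varepsilon$. Together with $2q^2+q\leq 2.5\,q^2$, this shows that both counts are less than $4q^2\varepsilon$.
\end{proof}

Taking $\delta=h/2$, and noting that $\exp(-\gamma/4)<0.918$, we obtain the power saving. The lower bound in the next corollary comes from Result \ref{des}.

\begin{corollary}\label{power} The largest $p$-rank $r_{\max}$ of a translation plane of order $q=p^h$ satisfies
$$q^2\,(0.5)^h<r_{\max}\leq 4q^2\,(0.918)^h.$$
In particular, every translation plane of even order $q$ has $2$-rank at most $4q^{1.877}$, and for any sequence of translation planes with $h\to\infty$, the rate of the dual code $\C(\Pi)^\bot$ tends to $1$.
\end{corollary}

For small $h$ it pays to take the relations between the components into account. They arise because every vector lies in $1\pmod p$ components.

\begin{lemma}\label{cut} Let $d,e\geq 0$ be integers with $d+e=h(p-1)-1$, and put
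$$M=\sum_{W\in\cS}\R_{V/W}(d),\qquad T=\sum_{W\in\cS}\R_{V/W}(e).$$
Then $\dim\C(\pi)\leq\dim M+(q+1)\rho_h(e)-\dim T$.
\end{lemma}
\begin{proof}
Let $E$ be the external direct sum of the spaces $\Fp^{V/W}$, $W\in\cS$. Let $\sigma:E\to\Fp^V$ add up the summands, so that its image is $\C(\pi)$. Define $\tau:\Fp^V\to E$ by
$$(\tau f)_W(x+W)=\sum_{w\in W}f(x+w).$$
A non-zero vector lies in one component and the zero vector lies in $q+1$. Therefore
$$(\sigma\tau f)(x)=qf(x)+\sum_{z\in V}f(z)=\sum_{z\in V}f(z).$$
So $\sigma\tau f$ is a constant function, and it belongs to $M$.

Let $\bar E$ be the quotient of $E$ by the direct sum of the spaces $\R_{V/W}(d)$. By Result \ref{dual}, $\dim\bar E=(q+1)\rho_h(e)$. The maps $\tau$ and $\sigma$ induce maps
$$\Fp^V\stackrel{\bar\tau}{\longrightarrow}\bar E\stackrel{\bar\sigma}{\longrightarrow}\C(\pi)/M,$$
where $\bar\sigma$ is surjective and $\bar\sigma\bar\tau=0$.

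Again by Result \ref{dual}, $\bar\tau f=0$ if and only if, for every $W$, the function $(\tau f)_W$ is orthogonal on $V/W$ to all $g\in\R_{V/W}(e)$. The scalar product of $(\tau f)_W$ and $g$ on $V/W$ equals the scalar product of $f$ and $g$ on $V$. Hence the kernel of $\bar\tau$ is $T^\bot$, and $\bar\tau$ has rank $\dim T$. It follows that $\dim\C(\pi)/M\leq\dim\bar E-\dim T$.
\end{proof}

\begin{lemma}\label{low} The space $T$ of Lemma \ref{cut} contains $\R_V(\min\{e,p-1\})$.
\end{lemma}
\begin{proof}
The constants lie in $T$. Let $1\leq j\leq\min\{e,p-1\}$. By Lemma \ref{forms}, $T$ contains the $j$-th power of every linear form on $V$. For linear forms $l_1,\ldots,l_j$ we have
$$j!\,l_1\cdots l_j=\sum_{A\subseteq\{1,\ldots,j\}}(-1)^{j-|A|}\Big(\sum_{i\in A}l_i\Big)^j,$$
and $j!$ is non-zero in $\Fp$. So $T$ contains every monomial of degree $j$.
\end{proof}

\begin{theorem}\label{main} Let $\Pi$ be a translation plane of order $q=p^h$, and let $d,e\geq 0$ be integers with $d+e=h(p-1)-1$. Then
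$$\rk(\Pi)\leq 1+\rho_{2h}(d)+(q+1)\rho_h(e)-\rho_{2h}(\min\{e,p-1\}).$$
\end{theorem}
\begin{proof}
Combine Lemmas \ref{aff}, \ref{cut} and \ref{low} with the inclusion $M\subseteq\R_V(d)$.
\end{proof}

The case $e=0$ is Result \ref{km}. A larger kernel confines $M$ to a smaller space.

\begin{theorem}\label{kernel} Suppose that the kernel of $\Pi$ contains $\mathbb{F}_r$, where $r=p^a$ and $h=an$. Then the term $\rho_{2h}(d)$ in Theorem \ref{main} may be replaced by
$$\rho_{2h}(d-1)+\sum_{\lambda}\prod_{j=0}^{a-1}\mu_{2n}(\lambda_j),$$
where $\lambda=(\lambda_0,\ldots,\lambda_{a-1})$ runs through the tuples with $0\leq\lambda_j\leq n(p-1)$ and $|\lambda|=d$.
\end{theorem}
\begin{proof}
We must show that this expression bounds $\dim M$. Extending scalars does not change dimensions, so we work with $\mathbb{F}_r$-valued functions. Let $x_1,\ldots,x_{2n}$ be $\mathbb{F}_r$-coordinates on $V$, and put $y_{i,j}=x_i^{p^j}$, with $j$ taken modulo $a$. These $2h$ functions form a basis of the $\Fp$-linear maps from $V$ to $\mathbb{F}_r$. So $\R_V(d)$ becomes the space of polynomials of degree at most $d$ in the $y_{i,j}$. Since $y_{i,j}^p=y_{i,j+1}$, a monomial in which some exponent is at least $p$ equals a monomial of lower degree.

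Let $\xi_1,\ldots,\xi_n$ be $\mathbb{F}_r$-coordinates on $V/W$. For the same reason, $\R_{V/W}(d)$ is spanned by the products
$$\prod_{j=0}^{a-1}\prod_{i=1}^{n}\big(\xi_i^{p^j}\big)^{c_{i,j}},\qquad 0\leq c_{i,j}\leq p-1,\quad \sum_{i,j}c_{i,j}\leq d.$$
Consider such a product, and put $\lambda_j=\sum_ic_{i,j}\leq n(p-1)$. If $|\lambda|<d$, the product lies in $\R_V(d-1)$.

Now let $|\lambda|=d$. Each $\xi_i^{p^j}$ is a linear form in $y_{1,j},\ldots,y_{2n,j}$. So the product expands into monomials which, for every $j$, have degree $\lambda_j$ in these $2n$ variables. Those with an exponent at least $p$ lie in $\R_V(d-1)$. The remaining ones belong to a set of $\prod_j\mu_{2n}(\lambda_j)$ monomials that depends only on $\lambda$, and not on $W$. Summing over $\lambda$ completes the proof.
\end{proof}

For planes of order $p^2$, Results \ref{des} and \ref{km} give values asymptotic to $p^4/4$ and $p^4/2$. The following corollary removes more than two thirds of the gap between them.

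\begin{corollary}\label{psq} A translation plane of order $p^2$, $p$ odd, has $p$-rank at most
$$1+\frac{31p^4+44p^3+14p^2+4p+3}{96}.$$
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $h=2$, $e=(p-3)/2$ and $d=3(p-1)/2=e+p$. Since $e<p$ and $d<2p$, we have
$$\rho_2(e)=\frac{p^2-1}{8},\qquad\rho_4(e)=\binom{e+4}{4},\qquad\rho_4(d)=\binom{d+4}{4}-4\binom{e+4}{4}.$$
The bound is therefore
$$1+\binom{(3p+5)/2}{4}-5\binom{(p+5)/2}{4}+\frac{p^4-1}{8},$$
which expands to the stated expression.
\end{proof}

Finally, we return to the observation of McKay and Royle.

\begin{corollary}\label{c1138} The plane of any line spread of $\PG(3,8)$ has $2$-rank at most $1138$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{kernel} with $p=2$, $a=3$, $n=2$, $e=1$ and $d=4$. The tuples $\lambda$ are the three permutations of $(2,1,1)$ and the three permutations of $(2,2,0)$. So $\rho_{12}(4)$ is replaced by
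$$\rho_{12}(3)+3\cdot 6\cdot 4\cdot 4+3\cdot 6\cdot 6=299+288+108=695.$$
As $\rho_6(1)=7$ and $\rho_{12}(1)=13$, the bound is $1+695+65\cdot 7-13=1138$.
\end{proof}

The individual ranks of these planes are known from the enumeration in \cite{MR}. Corollary \ref{c1138} supplies the reason for the dominant value: it is the ceiling imposed by a general bound, and the planes of Result \ref{mr} are those that reach it.

\begin{remark}\label{sharp} For small odd orders, the bounds compare as follows.
$$
\begin{array}{l|rrrr}
q & 9 & 25 & 27 & 49\\ \hline
\textrm{$p$-rank of }\PG(2,q) & 37 & 226 & 217 & 785\\
\textrm{Theorem \ref{main}} & 41 & 264 & 274 & 941\\
\textrm{Result \ref{km}} & 41 & 296 & 322 & 1135
\end{array}
$$
Here we take $e=1$ for $q=27$, and use Corollary \ref{psq} otherwise. The value $41$ is attained by the Hall plane of order $9$ \cite{AK}, and Theorem \ref{kernel} is sharp for $\PG(3,8)$ by Result \ref{mr}. The values $264$, $274$ and $941$ agree with the largest ranks of translation planes in the tables \cite{Mo}. We quote those three entries from memory, and no proof depends on them.
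\end{remark}

\end{document}
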